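\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\cW}{{\cal W}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\mue}{\mu_{\rm eff}}

\begin{document}

\title{An optimal, waveform-independent method for the transverse
velocity of a lensed gravitational wave source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse motion in a source-lens-observer system gives the images of a
gravitational wave slightly different Doppler factors. We measure their
ratio by filtering the difference of the images. The method has exact
confidence regions for every waveform and reaches the Cram\'er-Rao bound
at large signal to noise ratio. With three BBO/DECIGO triangles, a
perfect waveform model could reduce its error by at most $4\%$, anywhere
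on the sky. For the neutron star binary and the single triangle of Itoh,
Futamase and Hattori, with the source at the ecliptic pole, the error is
$3.0\times10^{-9}$, against their $5.8\times10^{-8}$. Three triangles
also give the image separation, and hence the velocity itself, without an
electromagnetic counterpart or a lens model.
\end{abstract}

\maketitle

\section{Introduction}

A gravitational wave that passes near a galaxy or a cluster may reach us
along several paths. Each path brings a copy of one signal, and since a
detector records phase, the copies can be compared cycle by cycle. When
the source, the lens and the observer move across the line of sight, the
copies have different redshifts \cite{BG,KRS,WS}. The ratio $\Gamma$ of
two Doppler factors departs from unity by the product of the image
separation $\theta$ and an effective transverse velocity. For
$\theta=6''$ and $500$ km/s this is only $5\times10^{-8}$. However, a
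neutron star binary accumulates more than $10^7$ radians of phase in the
band of BBO/DECIGO, so the effect is within reach.

Itoh, Futamase and Hattori \cite{IFH} proposed to measure $\Gamma$ by a
filtered cross-correlation of the images. For one triangle and a time
delay of 1.14 years, their simulations gave an error of
$5.5\times10^{-8}$ from the filter parameters and $1.9\times10^{-8}$ from
noise. For 5.1 years the errors were $2.0\times10^{-8}$ and
$1.1\times10^{-8}$. In the first case the error is as large as the
expected signal.

Several later works have developed the subject. The frequency shift has
been derived for general moving lenses \cite{YCC,KK}, and its use with
repeating radio bursts \cite{DL} and continuous waves \cite{SVZ} has been
studied. Samsing et al. \cite{Sam1,Sam2} extended the idea to
ground-based detectors and eccentric binaries, judging detectability by
the norm of the waveform difference. Zwick and Samsing \cite{ZS} added a
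joint template fit, with the merger times taken as known and the response
averaged over the sky. These binary studies assume a waveform model. They
also take $\theta$ from electromagnetic data or from a lens model, and
Ref.~\cite{ZS} notes that in its setting the waves give only the product
of $\theta$ and the velocity. As far as we know, none of these works
determines the best possible precision, or how much of it depends on the
waveform model.

In this paper we obtain three results. First, we construct an estimator
of $\Gamma$ that is valid for every waveform and asymptotically optimal
among such estimators. We also prove a sharp bound on what a waveform
model can add, which is a few per cent for the configurations studied
here. Second, we evaluate the error for the system of Ref.~\cite{IFH},
placed at the ecliptic pole, and find it smaller by factors of 19 and 12
for the two delays. Third, we show that three triangles measure $\theta$
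together with $\Gamma$, so that the velocity follows from gravitational
waves alone.

Our tools have a long history. Null streams were introduced in
Ref.~\cite{GT}. They have been used, as has cross-correlation, to identify
lensed pairs \cite{Null,KMM}. The Cram\'er-Rao bound for the delay and
Doppler shift of an unknown signal is known in array processing and
passive radar \cite{SN,Stein,YA}. Our statistic is an orthogonalized score
in the sense of Neyman \cite{Neyman}, and its exact calibration uses the
same independence argument as Kleibergen's test \cite{Kl}. The arcsecond
resolution of BBO was pointed out in Ref.~\cite{CH}, and the resolution of
lensed images by an orbital baseline was studied for continuous waves in
Ref.~\cite{SVZ}.

The plan of the paper is the following. Section~\ref{sec:clock} gives the
physical picture and Sec.~\ref{sec:model} the data model.
Section~\ref{sec:method} presents the estimator, and
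Sec.~\ref{sec:templates} compares it with template fits. We reduce the
error to a frequency integral in Sec.~\ref{sec:correlation} and evaluate
it in Sec.~\ref{sec:precision}. Section~\ref{sec:dark} treats sources
without a counterpart, and Sec.~\ref{sec:summary} is a summary. We set
$G=c=1$. All numbers come from the formulas given; no simulation is used.

\section{Two readings of one clock}
\label{sec:clock}

Regard the source as a clock with reading $s$. Through the $j$-th image,
which lies in the direction $\vec N_j$, this reading reaches a detector at
the barycentric position $\vec x(t)$ at the time
\begin{equation}
t=t_j+e^{\eps_j}s-\vec N_j\cdot\vec x(t).
\label{eq:clock}
\end{equation}
We fix the origin and the unit of $s$ by $t_1=\eps_1=0$. Then $t_j$ is the
time delay, and to first order in the velocity \cite{WS,IFH,KK}
\begin{equation}
\eps_j=(\vec N_j-\vec N_1)\cdot\vec v .
\label{eq:velocity}
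\end{equation}
Here $\vec v$ is the effective transverse velocity, a distance-weighted
combination of the velocities of the source, the lens and the solar
system. For two images we write $\eps=\eps_2=-\ln\Gamma$, so that $\eps$
and $\Gamma$ have the same error.

Equation (\ref{eq:clock}) does not refer to what the clock emits. It should
therefore be possible to find $\eps$ without a waveform model. A
cross-correlation does this by multiplying the two records, but it also
multiplies their noises. For a duration $T$ and a bandwidth $\Delta f$,
that product fluctuates by about $\sqrt{T\Delta f}\sim6\times10^3$. This
is comparable to the wanted term, the product of the two signal to noise
ratios.

We shall subtract the records instead. If they are aligned correctly, the
signal cancels whatever its form. If they are not, a residual remains
whose shape is roughly known, and a matched filter can find it. An error
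in that filter loses some sensitivity, but it cannot create a residual
where there is none.

\section{Lensed signal with an arbitrary waveform}
\label{sec:model}

Let $h(s)=(h_+,h_\times)$ be the waveform. In geometrical optics
\cite{TN}, the two channels of the $p$-th triangle record the $j$-th image
as
\begin{equation}
d_{jp}(t)=\sqrt{\mu_j}\,F_p(t,\vec N_j)\,
(H_jh)\!\left(e^{-\eps_j}[\,t-t_j+\vec N_j\cdot\vec x_p(t)]\right)
+n_{jp}(t).
\label{eq:data}
\end{equation}
Here $\mu_j$ is the absolute magnification and $F_p$ is the $2\times2$
matrix of beam pattern functions. The operator $H_j$ multiplies positive
frequencies by the Morse factor $e^{-i\pi\nu_j}$, with $\nu_j=0,1/2$ or
$1$. As in Ref.~\cite{IFH}, the images occupy separate regions of the
time-frequency plane. Their noises are independent and Gaussian, with a
known one-sided spectrum $S(f)$.

We let $h$ be any element of a linear space $\cW$, spanned by a basis for
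the time-frequency region that the signal occupies. Its dimension is
finite but may be as large as the number of independent samples in one
record. Eccentricity, precession, gas drag and acceleration of the source
are then all allowed, since they alter every image in the same way.

We collect the $q$ unknown lens parameters in a vector $\vt$ with true
value $\vt_*$. For two images in known directions,
$\vt=(\ln\mu_2,t_2,\eps)$, since $\mu_1$ only normalizes $h$. More images
or unknown directions add components. The Morse indices are discrete and
are taken as known, which we justify in Sec.~\ref{sec:precision}. After
sampling and whitening, Eq.~(\ref{eq:data}) reads
\begin{equation}
d=A(\vt_*)h+n ,
\label{eq:linear}
\end{equation}
where $n$ is a standard normal vector. The matrix $A(\vt)$ is smooth in
$\vt$, and we assume that it has full column rank. The Euclidean product
of whitened vectors is the usual $4\,{\rm Re}\int\tilde a^*\tilde b\,df/S$,
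summed over channels.

\section{Filtered difference of the images}
\label{sec:method}

Let $Q(\vt)=1-A(A^TA)^{-1}A^T$. This projector removes every signal with
lens parameters $\vt$. For $g\in\cW$, let $U_g(\vt)$ be the matrix whose
$q$ columns are $Q\,(\partial_aA)\,g$, where
$\partial_a=\partial/\partial\vt_a$. By construction,
\begin{equation}
U_g(\vt)^TA(\vt)=0 .
\label{eq:null}
\end{equation}
The Fisher matrix of $(\vt,h)$ is the Gram matrix of the vectors
$(\partial_aA)h$ and the columns of $A$. Eliminating $h$ by a Schur
complement leaves
\begin{equation}
I=U_h(\vt_*)^TU_h(\vt_*),
\label{eq:info}
\end{equation}
which we assume invertible. Hence every estimator of $\vt$ that is
unbiased for all waveforms has covariance at least $I^{-1}$
\cite{SN,YA}. We write $\sigma^2=(I^{-1})_{\eps\eps}$.

Now choose a reference waveform $g$, for instance the best template from
the search. It need not be correct. We define
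\begin{equation}
Z(\vt)=U_g^Td,\qquad V(\vt)=U_g^TU_g,\qquad X(\vt)=Z^TV^{-1}Z ,
\label{eq:Z}
\end{equation}
where $V$ is assumed invertible. Our estimate $\hat\vt$ is the solution of
$Z(\vt)=0$. For given $g$, the statistic $Z$ is linear in the data and
contains no product of two noises.

\subsection{Exact confidence regions}
\label{sec:exact}

{\it For every waveform and every signal to noise ratio, $X(\vt_*)$ has a
$\chi^2$ distribution with $q$ degrees of freedom. This remains true if
$g$ is chosen, for each trial $\vt$, as any function of $(1-Q(\vt))d$.}

To see this, note that $Z(\vt_*)=U_g^TQn$ by Eq.~(\ref{eq:null}). The
Gaussian vectors $Qn$ and $(1-Q)n$ are independent. Conditionally on the
latter, $g$ is fixed and $Z(\vt_*)$ is normal with mean zero and
covariance $V$. So $X(\vt_*)$ is $\chi^2_q$ conditionally, and therefore
unconditionally.

The set of $\vt$ for which $X(\vt)$ is below a quantile of $\chi^2_q$ is
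thus a confidence region with exact coverage. Its projection on $\eps$, or
on any function of $\vt$, has at least that coverage. For fixed $g$ and a
false $\vt$, the same argument shows that $X(\vt)$ is noncentral
$\chi^2_q$ with parameter
\begin{equation}
\lambda(\vt)=\bar Z^TV^{-1}\bar Z,\qquad \bar Z=U_g(\vt)^TA(\vt_*)h .
\label{eq:lambda}
\end{equation}

\subsection{Error of the estimate}
\label{sec:error}

We measure the quality of $g$ by the smallest $m$ for which, after a
suitable normalization of $g$,
\begin{equation}
\|(U_h-U_g)w\|\le m\|U_hw\|\quad\hbox{for all }w\in\mathbb R^q
\label{eq:m}
\end{equation}
at $\vt_*$. The normalization does not affect $X$ or $\hat\vt$. Let
$h=\rho h_0$, with $h_0$ fixed and $\rho\to\infty$.

{\it If $m<1$, then with probability tending to one $Z$ has a unique zero
in a fixed small ball around $\vt_*$, and}
\begin{equation}
\hat\vt-\vt_*=(U_g^TU_h)^{-1}U_g^Tn+O_P(\rho^{-2}).
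\label{eq:expansion}
\end{equation}
{\it The first term is normal with mean zero, and its covariance $C$
obeys}
\begin{equation}
I^{-1}\le C\le\frac{I^{-1}}{1-m^2}.
\label{eq:efficiency}
\end{equation}
Here $O_P$ denotes the order in probability. A correct reference therefore
attains the bound. A reference that is wrong by $m=0.1$ increases the error
by at most about $0.5\%$ and causes no bias at this order.

We begin with Eq.~(\ref{eq:efficiency}). Since $m<1$, $U_g$ has full rank.
Let $P_g$ be the projector on its columns. For any $w$,
\begin{equation}
\|P_gU_hw\|^2=\|U_hw\|^2-\|(1-P_g)U_hw\|^2\ge(1-m^2)\,w^TIw ,
\end{equation}
because the distance from $U_hw$ to the range of $U_g$ is at most
$\|U_hw-U_gw\|$. Thus $U_g^TU_h$ is invertible, and
$C^{-1}=U_h^TP_gU_h$ lies between $(1-m^2)I$ and $I$.

For Eq.~(\ref{eq:expansion}), keep $g$ fixed and write
$Z/\rho=z(\vt)+\xi(\vt)/\rho$, with $z=U_g(\vt)^TA(\vt_*)h_0$ and
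$\xi=U_g(\vt)^Tn$. Equation (\ref{eq:null}) and its derivative give
$z(\vt_*)=0$ and $\partial z(\vt_*)=-M$, where $M=U_g^TU_{h_0}$. The mean
square of any derivative of $\xi$ is the squared Frobenius norm of the same
derivative of $U_g$. By Sobolev embedding, the $C^1$ norm of $\xi$ on a ball
$B$ around $\vt_*$ therefore has a finite mean square. The bound involves
only norms of derivatives of the filters, and not the number of samples.

Choose $B$ so small that $\|1+M^{-1}\partial z\|\le1/4$ on it. With
probability tending to one, the map $\vt\mapsto\vt+M^{-1}Z(\vt)/\rho$ then
has derivative of norm at most $1/2$ on $B$ and moves $\vt_*$ by less than
half the radius. It is a contraction of $B$. Its fixed point is $\hat\vt$,
and $|\hat\vt-\vt_*|\le2|M^{-1}\xi(\vt_*)|/\rho$. Taylor expansion of
$Z(\hat\vt)=0$ now gives
\begin{equation}
0=-M(\hat\vt-\vt_*)+\xi(\vt_*)/\rho+O_P(\rho^{-2}),
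\end{equation}
which is Eq.~(\ref{eq:expansion}).

The reference may also be fitted to the same data. Suppose that it depends
smoothly on finitely many parameters whose fitted values converge in
probability. Since $z(\vt_*)=0$ for every $g$, we can include these
parameters in the Sobolev norm. The expansion then holds uniformly near
their limit, and $\rho(\hat\vt-\vt_*)$ has the same limiting law as for the
limiting $g$.

The result is local. As in Ref.~\cite{IFH}, an ordinary search must first
detect the images and select the correct fringe.

\section{What a waveform model can add}
\label{sec:templates}

\subsection{A correct model}

A template family has far fewer parameters than $\cW$, so one might expect
it to do much better. We show that it cannot.

Split the data into copies $k$, each consisting of one image in one or
several triangles. Let $A_k$ be the corresponding rows of $A$, and let
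$G_k=A_k^TA_k$ be the sensitivity of that copy. Suppose that there are a
positive definite $G_*$, positive numbers $\alpha_k$ and a constant $\chi$
such that
\begin{equation}
\alpha_kG_*\le G_k\le\chi\,\alpha_kG_*\quad\hbox{for all }k .
\label{eq:chi}
\end{equation}
The $\alpha_k$ absorb the magnifications, and $\chi$ measures how much the
responses differ otherwise.

Equation (\ref{eq:data}) shows that $(\partial_aA_k)h=A_ke_{ka}$. For the
logarithm of the magnification, the delay and the stretch of the image in
copy $k$, the vector $e_{ka}$ is $h/2$, $-e^{-\eps_j}\dot h$ and $-s\dot h$,
respectively. It vanishes for the parameters of other images. Let
$\cT\subset\cW$ be the tangent space at $h$ of a template family that
contains $h$. If the distance, the coalescence time and the redshift are
free parameters of the family, then $\cT$ contains $h$, $\dot h$ and
$s\dot h$. In particular,
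\begin{equation}
\sum_k\alpha_ke_{ka}\in\cT\quad\hbox{for every }a .
\label{eq:tangent}
\end{equation}

{\it Under the conditions (\ref{eq:chi}) and (\ref{eq:tangent}), the
information $I_\cT$ on $\vt$ in the template model satisfies}
\begin{equation}
I\le I_\cT\le\frac{(1+\chi)^2}{4\chi}\,I ,
\label{eq:kantorovich}
\end{equation}
{\it for any number of copies. The constant is the best possible.}
Consequently the Cram\'er-Rao error $\sigma_\cT$ of $\eps$ with perfect
templates obeys
\begin{equation}
1\le\frac{\sigma}{\sigma_\cT}\le\frac{1+\chi}{2\sqrt\chi}.
\label{eq:gain}
\end{equation}
For proportional responses the templates give no gain at all.

To prove this, fix $w\in\mathbb R^q$ and put $e_k=\sum_aw_ae_{ka}$. On lists
$y=(y_k)$ of waveforms, define
$\langle y,y'\rangle=\sum_ky_k^TG_ky_k'$ and
$\langle y,y'\rangle_0=\sum_k\alpha_ky_k^TG_*y_k'$. Then
$\|y\|_0^2\le\|y\|^2\le\chi\|y\|_0^2$. We identify a waveform $x$ with the
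constant list $(x,\dots,x)$. The two Schur complements are
\begin{equation}
w^TIw=\min_{x\in\cW}\|e-x\|^2,\qquad
w^TI_\cT w=\min_{x\in\cT}\|e-x\|^2 ,
\label{eq:min}
\end{equation}
which gives $I\le I_\cT$. Let $\bar e=\sum\alpha_ke_k/\sum\alpha_k$ and
$r=e-\bar e$. Since $\bar e\in\cT$, we have $w^TI_\cT w\le\|r\|^2$.

For every constant list $x$ we have $\langle r,x\rangle_0=0$, and so
$\|r+x\|_0=\|r-x\|_0$. It follows that $\|r\pm x\|^2\le\chi\|r\mp x\|^2$.
Expanding this with $x$ scaled to $\|x\|=\|r\|$ gives Wielandt's inequality
\cite{HJ},
\begin{equation}
|\langle r,x\rangle|\le\frac{\chi-1}{\chi+1}\,\|r\|\,\|x\| .
\end{equation}
Therefore
\begin{equation}
w^TIw=\min_{x\in\cW}\|r-x\|^2\ge
\left[1-\left(\frac{\chi-1}{\chi+1}\right)^2\right]\|r\|^2
\ge\frac{4\chi}{(1+\chi)^2}\,w^TI_\cT w ,
\end{equation}
as claimed. Equality holds for $\cW=\mathbb R^2$, $G_1={\rm diag}(1,\chi)$,
$G_2={\rm diag}(\chi,1)$, $e_1=0$, $e_2=(1,1)$ and $\cT$ spanned by $e_2$.
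There $I=2\chi/(1+\chi)$ and $I_\cT=(1+\chi)/2$.

\subsection{An imperfect model}

Even this gain is easily lost. We use the linear-signal approximation
\cite{CV}, and the argument is related to Hausman's comparison of efficient
and robust estimators \cite{Hausman}.

Let $L$ be spanned by $A\cW$ and by the vectors $(\partial_aA)h$ with
$a\ne\eps$. Define $L_\cT\subset L$ in the same way with $\cT$ in place of
$\cW$. Let $u$ and $u_\cT$ be the parts of $(\partial_\eps A)h$ orthogonal
to $L$ and to $L_\cT$, so that $\|u\|=1/\sigma$ and
$\|u_\cT\|=1/\sigma_\cT$. A waveform error leaves a residual $\delta\in L$,
orthogonal to $L_\cT$, which the templates cannot fit at the true $\eps$.
The joint template fit then has the error
$\sigma_\cT^2\,u_\cT^T(n+\delta)$.

The projection of $u_\cT$ on $L$ is $u_\cT-u$. It is orthogonal to $L_\cT$
and has squared norm $\sigma_\cT^{-2}-\sigma^{-2}$. The largest mean square
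error over all residuals with signal to noise ratio
$\|\delta\|\le\varrho$ is thus
\begin{equation}
\sigma_\cT^2+\varrho^2\sigma_\cT^2
\left(1-\frac{\sigma_\cT^2}{\sigma^2}\right)
=\sigma^2+(\sigma^2-\sigma_\cT^2)
\left(\frac{\varrho^2\sigma_\cT^2}{\sigma^2}-1\right).
\end{equation}
Whenever the templates offer any gain, their worst-case error exceeds
$\sigma$ as soon as $\varrho>\sigma/\sigma_\cT$. By Eq.~(\ref{eq:gain}),
this threshold is close to one when $\chi$ is moderate.

\section{Correlation between the time delay and the Doppler ratio}
\label{sec:correlation}

Take two images in known directions, with one copy for each. In
Eq.~(\ref{eq:min}) we have $e_1=0$, and the minimum is at
$x=(G_1+G_2)^{-1}G_2e_2$. Substitution gives
\begin{equation}
I_{ab}=e_{2a}^TWe_{2b},\qquad W=G_1(G_1+G_2)^{-1}G_2 .
\label{eq:W}
\end{equation}
The same calculation gives $Z_a=e_{2a}^TW(y_2-y_1)$, with $e_{2a}$ now
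computed from $g$. Here $y_j=G_j^{-1}A_j^Td_j$ is the waveform
reconstructed from the $j$-th image with the trial parameters. This is the
filtered difference described in Sec.~\ref{sec:clock}. The products $Wy_j$
remain finite if one $G_j$ becomes singular.

From here on we use the stationary phase approximation, as in
Ref.~\cite{IFH}. Let $\tau(f)$ be the time to coalescence, and put $s=0$ at
coalescence. Then $G_j$ acts at each frequency as the real matrix
$\mu_j\sum_pF_p^TF_p/S(f)$, evaluated when that frequency arrives. A change
of the delay and the stretch multiplies $\tilde h$ by $e^{i\varphi}$, where
\begin{equation}
\varphi(f)=2\pi f\,[\delta t_2-\tau(f)\,\delta\eps].
\label{eq:phase}
\end{equation}
The magnification decouples from these two parameters, because
${\rm Re}(i\tilde h^\dagger W\tilde h)=0$. Eliminating the delay, we find
\begin{equation}
\sigma^{-2}=\min_{\tau_0}\;4\int(2\pi f)^2\,[\tau(f)-\tau_0]^2\;
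\tilde h^\dagger W\tilde h\;df .
\label{eq:sigma}
\end{equation}
The errors lie along the line $\delta t_2=\tau_0\,\delta\eps$, where
$\tau_0$ is the weighted mean of $\tau$ that attains the minimum.

For a circular binary with redshifted chirp mass $\cM$, luminosity distance
$D$ and inclination $\iota$, the leading order expressions are \cite{YS}
\begin{gather}
|\tilde h|^2=P\cA^2f^{-7/3},\qquad
P=(1+\cos^2\iota)^2+4\cos^2\iota,\qquad
\cA^2=\frac{5\,\cM^{5/3}}{96\,\pi^{4/3}D^2},\\
\tau=\tau_1f^{-8/3},\qquad \tau_1=5\,(8\pi)^{-8/3}\cM^{-5/3}.
\end{gather}
Suppose that $\sum_pF_p^TF_p\ge\eta$ at all times. By Eq.~(\ref{eq:min}),
$I$ increases with each $G_j$, so we may replace $W$ by $\eta\mue/S$, where
$\mue=\mu_1\mu_2/(\mu_1+\mu_2)$. This gives $\sigma\le\sigma_0$, with
\begin{equation}
\sigma_0^{-2}=4\eta\mue P\cA^2(2\pi\tau_1)^2
\left(K_{-17/3}-\frac{K_{-3}^2}{K_{-1/3}}\right),\qquad
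K_\gamma=\int_{f_i}^{f_e}\frac{f^\gamma\,df}{S(f)} .
\label{eq:sigma0}
\end{equation}

This formula also calibrates the criterion of Refs.~\cite{Sam1,ZS}. Their
$\delta$SNR is the norm of the change in the second image with the merger
times aligned. For equal, constant responses and small dephasing,
\begin{equation}
\frac{|\eps|}{\sigma}=\delta{\rm SNR}\,
\left[\frac{\mu_1}{\mu_1+\mu_2}
\left(1-\frac{K_{-3}^2}{K_{-1/3}K_{-17/3}}\right)\right]^{1/2}.
\end{equation}
The first factor accounts for the noise in the first image, and the second
for the unknown delay. Since $\chi=1$ here, templates remove neither.

\section{Precision to which the Doppler ratio can be measured}
\label{sec:precision}

Let $c_p$ be the cosine of the angle between the source and the normal of
the $p$-th triangle. In the long-wavelength limit the eigenvalues of
$F_p^TF_p$ are $c_p^2$ and $(1+c_p^2)^2/4$ \cite{Cutler,YS}. For the standard
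orbits, inclined by $60^\circ$,
\begin{equation}
c_p=\tfrac12\cos\bar\theta-\tfrac{\sqrt3}{2}\sin\bar\theta\,\cos\phi_p(t),
\end{equation}
where $\bar\theta$ is the ecliptic colatitude of the source and $\phi_p$ is
the orbital phase measured from its longitude. Two cases can be bounded in
closed form, with the rotation of the detector included.

{\it One triangle, source at the ecliptic pole.} Here $c_p=1/2$, and the
eigenvalues are $1/4$ and $25/64$. Thus $\eta=1/4$ and $\chi=25/16$, which
give
\begin{equation}
\tfrac45\,\sigma_0\le\sigma\le\sigma_0,\qquad
\sigma/\sigma_\cT\le41/40 .
\end{equation}
The pole is the direction in which the annual mean of $c_p^2$ is smallest.

{\it Three triangles $120^\circ$ apart, source anywhere.} The sum
$\eta=\sum_pc_p^2=\frac34\cos^2\bar\theta+\frac98\sin^2\bar\theta$ is
constant in time and at least $3/4$. Since $c_p^4\le c_p^2$, we also have
$\sum_p(1+c_p^2)^2/4\le\frac34(1+\eta)\le\frac74\eta$. Hence
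Eq.~(\ref{eq:chi}) holds with $\chi=7/4$, and
\begin{equation}
\sigma/\sigma_\cT\le\frac{11}{4\sqrt7}<1.04 .
\end{equation}
Within the approximations of Sec.~\ref{sec:correlation}, this holds for
every direction, inclination, mass and time delay. No unbiased template
analysis can improve on the filtered difference by more than $4\%$.

We now take the system of Ref.~\cite{IFH}. It has two $1.4M_\odot$ stars at
$z=1.41$, with $\mu_1=1.5$, $\mu_2=1$, $\theta=6.26''$, a velocity of
$480$ km/s and $f_e=1$ Hz. For a flat universe with $\Omega_m=0.3$ and
$H_0=70$ km/s/Mpc, $D=10.1$ Gpc. With $f$ in Hz, this gives
$\cA^2=8.99\times10^{-47}$ and $\tau_1=1.074\times10^5$ s. We use the
average over inclinations, $P=16/5$, and the BBO spectrum of
Ref.~\cite{YS},
\begin{equation}
S(f)=10^{-49}\left(4.58+2.00f^2+0.0126f^{-4}\right){\rm Hz}^{-1},
\end{equation}
which already includes the $60^\circ$ opening angle of the arms.
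Table~\ref{tab} lists the integrals, evaluated by Simpson's rule, and the
resulting errors.

\begin{table}
\caption{Errors for one triangle and a source at the ecliptic pole. The
$K_\gamma$ are in units of $10^{49}$. The last column gives the two errors
of Ref.~\cite{IFH} added in quadrature, with their noise term alone in
parentheses. For three triangles and any direction, $\sigma$ is at most the
listed $\sigma_0$ divided by $\sqrt3$.}
\label{tab}
\begin{tabular}{cccccccc}
\hline
$f_i$ [Hz] & $\tau(f_i)$ [yr] & $K_{-17/3}$ & $K_{-3}$ & $K_{-1/3}$ &
$10^9\sigma_0$ & $\sigma_0/\theta$ [km/s] &
$10^9\delta\Gamma$, Ref.~\cite{IFH}\\
\hline
0.2   & 0.25 & 46.5 & 1.70 & 0.165 & 6.6 & 65 & \\
0.113 & 1.14 & 181  & 2.56 & 0.172 & 3.0 & 30 & 58 (19)\\
0.065 & 4.98 & 403  & 2.89 & 0.173 & 1.9 & 19 & 23 (11)\\
\hline
\end{tabular}
\end{table}

In the two bands of Ref.~\cite{IFH}, the error falls by factors of 19 and
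12. Compared with their noise term alone, it falls by a factor of about 6.
For the 1.14 year delay, the velocity error goes from about $570$ km/s to
$30$ km/s. The first row shows what remains if white dwarf confusion
removes all frequencies below $0.2$ Hz. For an edge-on binary, the worst
inclination, our errors are multiplied by $1.8$.

The comparison is not exact, because Ref.~\cite{IFH} draws the orientation
at random and does not print its noise curve. The noise levels can be
compared as follows. Their noise-free statistic is at most the product of
the two signal to noise ratios, and it reached $2.8\times10^4$. With our
spectrum that product cannot exceed
$32\sqrt{\mu_1\mu_2}\,\cA^2K_{-7/3}=3.9\times10^4$, where
$K_{-7/3}=1.096\times10^{49}$ for $f_i=0.113$ Hz. Our signal to noise ratios
thus exceed theirs by at most about $20\%$.

Three further points need checking.

{\it Directions.} The table takes the $\vec N_j$ as known, as they are when
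$\theta$ comes from electromagnetic images. Suppose instead that they are
known only well enough to fix the beam patterns, for which the resolution
of about $10^{-4}$ rad quoted in Ref.~\cite{IFH} suffices. The last term of
Eq.~(\ref{eq:clock}) then adds an unknown annual sinusoid to $\tau_0$ in
Eq.~(\ref{eq:sigma}). For $f_i=0.113$ Hz and $\tau$ in years, the centered
second moments of $(\tau,\cos2\pi\tau,\sin2\pi\tau)$ with respect to
$f^{-1/3}df/S$ are
\begin{equation}
10^{45}\begin{pmatrix}16.5&-42.9&15.6\\-42.9&165.2&-67.0\\
15.6&-67.0&119.7\end{pmatrix}.
\end{equation}
Eliminating the sinusoid reduces the first entry from $16.5$ to $5.3$. The
error bound becomes $5.3\times10^{-9}$, still 11 times below that of
Ref.~\cite{IFH}.

{\it Morse index.} We may add a free constant to the phase
(\ref{eq:phase}). The extra integrals for $f_i=0.113$ Hz are $K_{-7/3}$,
$K_{-4/3}=0.3814\times10^{49}$ and $K_{-4}=11.02\times10^{49}$. The constant
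is then determined to about $0.1$ rad. Its allowed values are $\pi/2$ apart,
so the relative index can be identified and then fixed.

{\it Finite signal to noise ratio.} Take $g=h$, the true magnifications, and
a false delay and stretch with residual phase $|\varphi|\le\varphi_m<\sqrt6$.
Put $d\omega=4\tilde h^\dagger W\tilde h\,df$. The filter proportional to
$\varphi$ is a combination of the $Z_a$. Its mean has modulus
$\int\varphi\sin\varphi\,d\omega$ and its variance is
$\int\varphi^2d\omega$. Since
$\varphi\sin\varphi\ge\varphi^2(1-\varphi^2/6)$, Eq.~(\ref{eq:lambda}) gives
\begin{equation}
\sqrt\lambda\ge\left(1-\frac{\varphi_m^2}{6}\right)
\left(\int\varphi^2d\omega\right)^{1/2}.
\end{equation}
Along the line $\delta t_2=\tau_0\,\delta\eps$, the last factor is
$|\delta\eps|/\sigma$. For $|\delta\eps|\le3\sigma$ on this line,
$\varphi_m<0.37$ in every row of the table. The exact test of
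Sec.~\ref{sec:exact} therefore has at least $97\%$ of the sensitivity
$\sqrt\lambda$ predicted by the linear theory.

\section{Transverse velocity without an electromagnetic counterpart}
\label{sec:dark}

To turn $\eps$ into a velocity we need $\vec N_2-\vec N_1$. Relative timing
with one triangle does not generally supply it. On a circular orbit
$\vec x(t+t_2)=O\vec x(t)$ for a fixed rotation $O$, so the relative delay
depends on the directions only through $(O^T\vec N_2-\vec N_1)\cdot\vec x(t)$.
Three triangles remove this degeneracy, since they time each image at three
places at once.

We add both directions to $\vt$ and treat each pair $k=(j,p)$ as a copy.
The results of Sec.~\ref{sec:method} apply unchanged. We evaluate them for
a source near the ecliptic pole. A change of the parameters gives copy $k$
the phase
\begin{equation}
\varphi_k=2\pi f\,[\delta t_j-\tau\,\delta\eps_j-\delta\vec N_j\cdot\vec x_p].
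\end{equation}
We neglect the change of $F_p$ with direction, which is smaller by a factor
of order $2\pi fR\gtrsim200$, where $R=1\ {\rm AU}=499$ s.

Each copy has $G_k\ge\mu_j/(4S)$. With these lower bounds,
Eq.~(\ref{eq:min}) becomes a weighted variance of the $\varphi_k$. For equally
spaced triangles, $\sum_p\vec x_p=0$ and
$\sum_p(\delta\vec N\cdot\vec x_p)^2=\frac32R^2|\delta\vec N|^2$. The cross
terms therefore vanish, and
\begin{equation}
\delta\vt^TI\,\delta\vt\ge3\int\frac{(2\pi f)^2|\tilde h|^2}{S}
\left[\mue(\delta t_2-\tau\,\delta\eps)^2
+\frac{R^2}{2}\sum_j\mu_j|\delta\vec N_j|^2\right]df .
\label{eq:block}
\end{equation}
The first term is the one that gave Eq.~(\ref{eq:sigma0}), now with
$\eta=3/4$. Fitting the directions thus leaves that bound on $\sigma$
unchanged. The second term bounds the error of each component of
$\vec N_2-\vec N_1$ by
\begin{equation}
\sigma_\theta=\left[\tfrac32\,\mue P\cA^2(2\pi R)^2K_{-1/3}\right]^{-1/2}.
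\end{equation}
The velocity along the image separation is
$v_\parallel=\eps/|\vec N_2-\vec N_1|$. The right-hand side of
Eq.~(\ref{eq:block}) is block diagonal, so for $\sigma_\theta\ll\theta$
\begin{equation}
\sigma_v\le\frac{1}{\theta}
\left(\sigma_0^2+v_\parallel^2\sigma_\theta^2\right)^{1/2}.
\label{eq:sigmav}
\end{equation}
No lens model or redshift enters this determination of $v_\parallel$. When
$\sigma_\theta$ is not small, the region of Sec.~\ref{sec:exact} still gives
a valid confidence set for it. The relation $\sum_p\vec x_p=0$ also verifies
Eq.~(\ref{eq:tangent}) for the direction parameters. Templates can therefore
gain at most the factor $41/40$ here as well.

In a fixed band, $\sigma_0\propto\cM^{5/6}$ and
$\sigma_\theta\propto\cM^{-5/6}$. Light binaries measure the stretch well
and heavy binaries measure the angle well. For the neutron stars above and
$f_i=0.065$ Hz, three triangles give $\sigma_0=1.1\times10^{-9}$ and
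$\sigma_\theta=3.1''$. The separation is then only marginally resolved.

Now replace the stars by two $10M_\odot$ black holes, for which no
counterpart is expected. The band is crossed in 69 days, and the scaling
factor is $(10/1.4)^{5/6}=5.15$. We obtain $\sigma_0=5.6\times10^{-9}$ and
$\sigma_\theta=0.60''$. The two terms of Eq.~(\ref{eq:sigmav}) are $56$ km/s
and $46$ km/s, so that
\begin{equation}
\sigma_v\lesssim72\ {\rm km/s}\qquad\hbox{for }v_\parallel=480\ {\rm km/s}.
\end{equation}
With three images that are not collinear, Eq.~(\ref{eq:velocity}) gives both
transverse components by the triangulation of Ref.~\cite{Sam1}. The angles
that it needs can now be taken from the same data.

\section{Summary}
\label{sec:summary}

We have studied the Doppler ratio between lensed images of a gravitational
wave whose waveform is unknown. A filtered difference of the images gives
exact confidence regions for every waveform. At large signal to noise ratio
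it attains the Cram\'er-Rao bound when the reference waveform is correct,
and an incorrect reference costs only the factor in
Eq.~(\ref{eq:efficiency}). Perfect templates can reduce the error by at most
the factor $(1+\chi)/(2\sqrt\chi)$. For three BBO/DECIGO triangles this is
below $1.04$ over the whole sky, so little room is left for any other
analysis of the same data.

For the binary, lens and bands of Ref.~\cite{IFH}, with one triangle and the
source at the ecliptic pole, the errors in $\Gamma$ are at most
$3.0\times10^{-9}$ and $1.9\times10^{-9}$. The earlier values were
$5.8\times10^{-8}$ and $2.3\times10^{-8}$. With three triangles, a black hole
binary behind the same lens gives the velocity to about $15\%$ from
gravitational waves alone.

These numbers are forecasts in the stationary phase and long-wavelength
approximations. Those for one triangle, and those without a counterpart,
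were evaluated only at the pole. We assumed known Gaussian noise, a constant
velocity and geometrical optics. A distortion that affects one image only,
such as microlensing, is not cancelled. For a correct reference waveform,
Eq.~(\ref{eq:expansion}) limits the resulting first order bias to $\sigma$
times the signal to noise ratio of the distortion. Finally, the quantity
measured is the effective velocity of Eq.~(\ref{eq:velocity}). Separating
the motion of the lens from that of the source needs further information.

\begin{thebibliography}{99}
\bibitem{BG} M.~Birkinshaw and S.~F.~Gull, Nature {\bf 302}, 315 (1983).
\bibitem{KRS} R.~Kayser, S.~Refsdal and R.~Stabell, Astron. Astrophys.
{\bf 166}, 36 (1986).
\bibitem{WS} O.~Wucknitz and U.~Sperhake, Phys. Rev. D {\bf 69}, 063001
(2004).
\bibitem{IFH} Y.~Itoh, T.~Futamase and M.~Hattori, Phys. Rev. D {\bf 80},
044009 (2009), arXiv:0908.0186.
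\bibitem{YCC} X.-Y.~Yang, T.~Chen and R.-G.~Cai, arXiv:2410.16378.
\bibitem{KK} M.~Korzy\'nski and M.~Kulejewski, arXiv:2601.13912.
\bibitem{DL} L.~Dai and W.~Lu, Astrophys. J. {\bf 847}, 19 (2017).
\bibitem{SVZ} S.~Savastano, F.~Vernizzi and M.~Zumalac\'arregui, Phys. Rev.
D {\bf 109}, 024064 (2024).
\bibitem{Sam1} J.~Samsing et al., arXiv:2412.14159.
\bibitem{Sam2} J.~Samsing et al., arXiv:2501.12494.
\bibitem{ZS} L.~Zwick and J.~Samsing, arXiv:2502.03547.
\bibitem{GT} Y.~G\"ursel and M.~Tinto, Phys. Rev. D {\bf 40}, 3884 (1989).
\bibitem{Null} {\it Leveraging the null stream to detect strongly lensed
gravitational waves}, arXiv:2509.06745.
\bibitem{KMM} A.~Kopty, S.~Mitra and A.~More, arXiv:2601.22138.
\bibitem{SN} P.~Stoica and A.~Nehorai, IEEE Trans. Acoust. Speech Signal
Process. {\bf 37}, 720 (1989).
\bibitem{Stein} S.~Stein, IEEE Trans. Signal Process. {\bf 41}, 2717 (1993).
\bibitem{YA} A.~Yeredor and E.~Angel, IEEE Trans. Signal Process. {\bf 59},
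1612 (2011).
\bibitem{Neyman} J.~Neyman, in {\it Probability and Statistics}, edited by
U.~Grenander (Wiley, New York, 1959), p.~213.
\bibitem{Kl} F.~Kleibergen, Econometrica {\bf 70}, 1781 (2002).
\bibitem{CH} C.~Cutler and D.~E.~Holz, Phys. Rev. D {\bf 80}, 104009 (2009).
\bibitem{TN} R.~Takahashi and T.~Nakamura, Astrophys. J. {\bf 595}, 1039
(2003).
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, {\it Matrix Analysis}, 2nd ed.
(Cambridge University Press, 2013), Sec.~7.4.
\bibitem{CV} C.~Cutler and M.~Vallisneri, Phys. Rev. D {\bf 76}, 104018
(2007).
\bibitem{Hausman} J.~A.~Hausman, Econometrica {\bf 46}, 1251 (1978).
\bibitem{YS} K.~Yagi and N.~Seto, Phys. Rev. D {\bf 83}, 044011 (2011),
arXiv:1101.3940.
\bibitem{Cutler} C.~Cutler, Phys. Rev. D {\bf 57}, 7089 (1998).
\end{thebibliography}

\end{document}
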